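\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tho}{\textup{\th}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\pr}{\partial}
\newcommand{\dk}{\mathfrak{d}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Gg}{\Gamma_g}
\newcommand{\Gb}{\Gamma_b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trch}{\tr\chi}
\newcommand{\trchb}{\tr\un\chi}
\newcommand{\atrch}{{}^{(a)}\!\tr\chi}
\newcommand{\atrchb}{{}^{(a)}\!\tr\un\chi}
\newcommand{\nabc}{{}^{(c)}\nabla}
\newcommand{\Xh}{\widehat X}
\newcommand{\Xbh}{\un{\widehat X}}
\newcommand{\T}{\mathbf{T}}
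\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title{A short derivation of the generalized Regge--Wheeler equation\\ in perturbations of Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the generalized Regge--Wheeler equation of Giorgi, Klainerman and Szeftel for nonlinear perturbations of Kerr. The linear part follows from a one-line commutation relation in ingoing Kerr coordinates. The structure of the nonlinear terms then follows by counting dimensions and ingoing derivatives. The commutator of the Teukolsky operator with the Chandrasekhar transformation is never computed in the perturbed spacetime. One angular derivative in the original statement has to be taken in a rotated direction, and we show that this correction cannot be avoided.
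\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the passage from the Teukolsky equation to a Regge--Wheeler type equation in a vacuum spacetime close to Kerr. The transformation goes back to Chandrasekhar \cite{Chand}. It was used in physical space by Dafermos, Holzegel and Rodnianski in Schwarzschild \cite{DHR}, and was extended to Kerr by Ma \cite{Ma} and in \cite{DHR-Kerr}. Nonlinear versions near Schwarzschild appear in \cite{KS,DHRT}. The nonlinear version near Kerr is the main theorem of Giorgi, Klainerman and Szeftel in \cite{GKS20}, and our purpose is to give a simpler proof of it.

\subsection{General comments on the proof}

The proof in \cite{GKS20} commutes the Teukolsky operator with a second order operator $Q$ in the perturbed spacetime. The commutator is split into six parts, each is expanded with its error terms, and the cancellations are found by collecting coefficients. A revised theorem is obtained along the same lines in \cite[Theorem 5.2.9]{GKS22}. That result is in turn an input for the wave-transport system of Szeftel \cite{Sze}. For the corresponding derivation on Kerr--de Sitter, see \cite{FST}.

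We separate the cancellations from the error terms. The proof has three steps.
\begin{enumerate}
\item We derive the Teukolsky equation, with its exact quadratic source, from the Bianchi identities.
\item We prove an operator identity in exact Kerr. All the cancellations needed for the Chandrasekhar transformation take place here.
\item We write down the same operator expression in the perturbed spacetime. Its background part vanishes by step 2. Each remaining term is classified by its dimension and by its \emph{rank}, which is the number of factors $\nabla_3$ and $\Gb$ that it contains.
\end{enumerate}
Step 3 uses only the general shape of the commutation formulas. It is the main new point, and it replaces the long nonlinear computation.

\subsection{Teukolsky equation in linearized theory}

In ingoing Kerr coordinates, the Teukolsky operator \cite{Teuk,TP} is the member $\cW_2$ of a family $\cW_s$ whose coefficients are polynomials of degree at most two in $r$. The member $\cW_0$ is a Regge--Wheeler type operator. The product rule gives
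\[
\pr_r\,\cW_s=\cW_{s-1}\,\pr_r+2(1-2s)\,\T ,
\]
where $\T$ is the stationary Killing field. Step 2 consists of using this relation twice.

The idea of differentiating twice along a principal null direction is that of \cite{Ma,DHR-Kerr}, and ladder relations in the spin appear, for static solutions, in \cite{Hui}. The exact equation of step 1 is also known, see Stewart and Walker \cite{SW} and also \cite{BCJR}. We include the proofs of both steps. From the literature we use only the equations of Geroch, Held and Penrose (GHP), recalled in section~\ref{sec:formalism}, and the classical connection coefficients of Kerr.

\subsection{Short summary of the formalism}

We state the results in the notation of \cite{GKS20}. Let $(\cM,\g)$ be a vacuum spacetime with a null frame $(e_3,e_4,e_1,e_2)$, where $\g(e_3,e_4)=-2$ and $e_1,e_2$ is an orthonormal basis of the horizontal bundle $\{e_3,e_4\}^\perp$. The horizontal projection of the Levi-Civita connection $\Db$ is denoted by $\nabla$, and the horizontal Hodge dual by ${}^*$. Set
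\begin{gather*}
\chi_{ab}=\g(\Db_ae_4,e_b),\quad \xi_a=\tfrac12\g(\Db_4e_4,e_a),\quad \eta_a=\tfrac12\g(\Db_3e_4,e_a),\quad \omega=\tfrac14\g(\Db_4e_4,e_3),\\
\zeta_a=\tfrac12\g(\Db_ae_4,e_3),\quad \alpha_{ab}=\Rb_{a4b4},\quad \beta_a=\tfrac12\Rb_{a434},\quad \un\beta_a=\tfrac12\Rb_{a334},
\end{gather*}
and define $\un\chi,\un\xi,\un\eta,\un\omega$ by exchanging $e_3$ and $e_4$. We write $\trch=\chi_{11}+\chi_{22}$, $\atrch=\chi_{12}-\chi_{21}$, and $\widehat\chi$ for the symmetric traceless part of $\chi$. The complex tensors $A,B,\Xh,\Xi,H,Z$ are obtained from $\alpha,\beta,\widehat\chi,\xi,\eta,\zeta$ by the rule $A=\alpha+i\,{}^*\alpha$. Also
\[
\tr X=\trch-i\,\atrch,\qquad P=\tfrac14(\Rb_{3434}+i\,{}^*\Rb_{3434}),
\]
and likewise for the underlined quantities.

A tensor has boost weight $b$ if it is multiplied by $\lambda^b$ under $(e_3,e_4)\to(\lambda^{-1}e_3,\lambda e_4)$. Its conformal derivatives are
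\[
\nabc_3=\nabla_3-2b\un\omega,\qquad \nabc_4=\nabla_4+2b\omega,\qquad \nabc_a=\nabla_a+b\zeta_a .
\]
Finally, $\square_2$ is the wave operator of the connection $\nabla$, acting on symmetric traceless horizontal $2$-tensors.

\subsection{General perturbations of Kerr}

Fix $a$ and $m$ with $|a|<m$. Given functions $r\ge r_0>0$ and $\theta$ on $\cM$, put
\[
y=a\cos\theta,\qquad q=r+iy,\qquad \Delta=r^2-2mr+a^2,\qquad J=a\sin\theta\;\g(e_1,\cdot).
\]
The principal frame of Kerr may be normalized in the outgoing way, as in \cite{GKS20}, or in the ingoing way. We allow both, and set
\[
(\lambda_3,\lambda_4)=(\Delta/|q|^2,\,1)\ \text{ (outgoing)},\qquad (\lambda_3,\lambda_4)=(1,\,\Delta/|q|^2)\ \text{ (ingoing)}.
\]
We write $U^\vee$ for the difference between a quantity $U$ and its Kerr value. The Kerr values are given in section~\ref{sec:Kerr} in terms of $r$, $y$ and $J$. Let $\dk=\{\nabla_3,r\nabla_4,r\nabla\}$. A quantity on $\cM$ is $O(r^n)$ if it and all its $\dk$-derivatives are bounded by constant multiples of $r^n$.

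\begin{definition}\label{def:pert}
We denote by $\Gg$ and $\Gb$ any finite sum, with $O(1)$ coefficients, of components of the following quantities, where $U$ ranges over $r,y,J$:
\begin{align*}
\Gg:\quad& r\Xi,\ \Xh,\ Z^\vee,\ H^\vee,\ \un H^\vee,\ (\tr X)^\vee,\ (\tr\un X)^\vee,\ \omega^\vee,\ rP^\vee,\ rB,\ r^{-1}(\nabla_4U)^\vee,\ r^{-1}(\nabla U)^\vee,\\
\Gb:\quad& \un\Xi,\ \Xbh,\ \un\omega^\vee,\ r\un B,\ r^{-1}(\nabla_3U)^\vee .
\end{align*}
By convention $r^{-1}\Gb\subset\Gg\subset\Gb$. We call $\cM$ a perturbation of $Kerr(a,m)$ if $\Gg=O(r^{-2})$ and $\Gb=O(r^{-1})$.
\end{definition}

The expression $\dk^{\le k}(\Gamma\cdot F)$ stands for a finite sum of terms $O(1)\,\dk^{k_1}\Gamma\,\dk^{k_2}F$ with $k_1+k_2\le k$.

\begin{remark}\label{rem:hyp}
The lists in \cite{GKS20} are partial. They assign no class to the traces, to $\omega^\vee,\un\omega^\vee$, to the curvature, or to the derivatives of $\theta$ and $J$, although the proof there needs the Kerr relations for these quantities. We have completed them in the usual way, compare \cite[Chapter 4]{GKS22}. The two decay rates are implied by the bootstrap assumptions of \cite{KS}, on which those of \cite{GKS20} are modeled.

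The quantity $H^\vee$ is listed under $\Gb$ in \cite{GKS20}, but it belongs to $\Gg$ as a consequence of the other entries. Indeed, with $\mathcal D=\nabla+i\,{}^*\nabla$, that paper requires $\mathcal Dq-q\un H$ and $\ov{\mathcal D}q-q\ov H$ to lie in $r\Gg$. Since $\un H^\vee\in\Gg$ and $(\nabla y)^\vee\in r\Gg$, the first condition gives $\nabla r\in r\Gg$. The second then gives $H^\vee\in\Gg$.
\end{remark}

\subsection{Statement of the main theorems}

\subsubsection{Teukolsky equation}

\begin{proposition}\label{prop:Teuk-intro}
In a perturbation of Kerr, the Teukolsky operator $\cT$ defined in \eqref{eq:T} satisfies
\[
\cT A=r^{-1}\dk^{\le1}\big(\Gg\cdot(A,B)\big).
\]
\end{proposition}

\subsubsection{Generalized Regge--Wheeler equation}

We use the same quantity as \cite{GKS20}, namely
\begin{equation}\label{eq:q}
\qf=q\bar q^{\,3}\,Q(A),\qquad Q=\nabc_3\nabc_3+C\,\nabc_3+D,
\end{equation}
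\begin{equation}\label{eq:CD}
C=2\trchb-4i\,\atrchb,\qquad D=\tfrac12(\trchb)^2-2i\,\trchb\;\atrchb .
\end{equation}
We also need the vectorfields
\begin{equation}\label{eq:vectors}
\T=\tfrac12(\lambda_4e_3+\lambda_3e_4)-\frac{a\sin\theta}{|q|}\,e_2,\qquad 
\tilde e_2=\frac{\Re(q^2)\,e_2-\Im(q^2)\,e_1}{|q|^2}.
\end{equation}
The second is the unit horizontal vector obtained by rotating $e_2$ through the angle $2\arg q$.

\begin{theorem}[The generalized Regge--Wheeler equation]\label{thm:main}
In a perturbation of $Kerr(a,m)$,
\begin{equation}\label{eq:main}
\square_2\qf-\frac{4ia\cos\theta}{|q|^2}\nabla_\T\qf-V\qf=a\,L_\qf[A]+\Err[\square_2\qf],
\end{equation}
where the following hold.
\begin{itemize}
\item The potential is real and is given by
\begin{equation}\label{eq:V}
V=-\trch\,\trchb+\frac{4\,(a^2r^2-3r^2y^2-2a^2y^2)}{|q|^6}.
\end{equation}
\item The linear term is
\begin{equation}\label{eq:L}
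L_\qf[A]=c_1\,\nabc_{\tilde e_2}\nabc_3A+c_2\,\nabc_3A+c_3\cdot\nabc A+c_4A .
\end{equation}
Here $c_1=-8\lambda_3\sin\theta\;\bar q^{\,2}/|q|$. The coefficients $c_1,c_2,c_4$ and the two components of $c_3$ are smooth functions of $(r,\theta)$, and
\[
|c_1|\lesssim r,\qquad |c_2|+|c_3|\lesssim1,\qquad |c_4|\lesssim r^{-1}.
\]
\item With $F=(A,B,r^{-2}\Xh)$, the nonlinear term has the form
\begin{equation}\label{eq:Err}
\begin{split}
\Err[\square_2\qf]={}&r^2\dk^{\le2}(\Gg\cdot F)+\nabla_3\big(r^3\dk^{\le2}(\Gg\cdot F)\big)+\dk^{\le1}(\Gg\cdot\qf)\\
&+r\,\dk^{\le3}(\Gb\cdot F).
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:e2}
The statement in \cite{GKS20} has $e_2$ in place of $\tilde e_2$. This is the one point at which our conclusion does not imply the printed one, and the change is necessary. In Appendix~\ref{app} we show that, for $a\neq0$, no choice of $C$ and $D$ makes the linear equation with $e_2$ a consequence of the Teukolsky equation. The change adds to $aL_\qf[A]$ a term $\nabc_1\nabc_3A$ with a bounded coefficient of size $a^2$, and leaves the stated fall-off of the $c_i$ intact. The term in question has a different form in \cite{GKS22}, which our proof also gives, see Remark~\ref{rem:variant}.
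\end{remark}

\begin{remark}
The first line of \eqref{eq:Err}, with $(A,B)$ in place of $F$, is the error term of \cite{GKS20}. The additional term $r^2H^\vee\nabla^{\le1}\nabla_3^{\le1}A$ allowed there is not needed.

The rest of \eqref{eq:Err} makes explicit the better-decaying terms that \cite{GKS20} denotes by ``l.o.t.'' Under the bootstrap assumptions of \cite{KS}, $r^{-2}\Xh$ falls off like $r^{-4}$, against $r^{-7/2-\delta}$ for $A$ and $B$. Likewise $r^{-1}\Gb$ decays like $r^{-2}u^{-1-\delta}$ in the retarded time $u$, against $r^{-2}u^{-1/2-\delta}$ for $\Gg$. The last term of \eqref{eq:Err} is also contained in $r^2\dk^{\le3}(\Gg\cdot F)$, in agreement with the derivative count in \cite{GKS22,Sze}.
\end{remark}

\subsection{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:formalism} recalls the GHP equations.
\item Section~\ref{sec:pert} lists the values in Kerr and the commutation rules near Kerr.
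\item Section~\ref{sec:Teuk} proves Proposition~\ref{prop:Teuk-intro}.
\item Section~\ref{sec:RW} proves Theorem~\ref{thm:main}.
\item Appendix~\ref{app}, which is not used in the proof, justifies Remark~\ref{rem:e2}.
\end{itemize}

\section{The formalism}\label{sec:formalism}

\subsection{Weighted scalars}

Let $e=e_1+ie_2$ and $\cA(X)=\g(\Db_Xe_1,e_2)$. A scalar has type $(b,s)$ if it has boost weight $b$ and is multiplied by $\exp(is\vartheta)$ under $e\to\exp(i\vartheta)e$. The tensors $A$, $B$, $\qf$ are determined by their components $A_{11}$, $B_1$, $\qf_{11}$, of types $(2,2)$, $(1,1)$, $(0,2)$. From now on we identify each tensor with this component. The conformal derivatives along $e_4,e_3,e,\bar e$ become the GHP operators
\begin{equation}\label{eq:GHPops}
\begin{aligned}
\tho&=e_4+2b\omega+is\cA(e_4),&\qquad N:=\tho'&=e_3-2b\un\omega+is\cA(e_3),\\
\eth&=e+b\zeta(e)+is\cA(e),& \eth'&=\bar e+b\zeta(\bar e)+is\cA(\bar e).
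\end{aligned}
\end{equation}
They change the type by $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$ respectively. The spin coefficients and Weyl scalars are
\begin{gather*}
\kappa=-\Xi_1,\qquad \sigma=-\Xh_{11},\qquad \rho=-\tfrac12\ov{\tr X},\qquad \tau=-H_1,\\
\kappa'=-\ov{\un\Xi_1},\qquad \sigma'=-\ov{\Xbh_{11}},\qquad \rho'=-\tfrac12\tr\un X,\qquad \tau'=-\ov{\un H_1},\\
\Psi_0=A,\qquad\Psi_1=B,\qquad \Psi_2=\ov P,\qquad \Psi_3=-\ov{\un B_1}.
\end{gather*}
Our frame $(e_4,e_3,e)$ is $\sqrt2$ times a GHP tetrad. Operators and spin coefficients are therefore $\sqrt2$ times the usual ones, and Weyl scalars are twice the usual ones. This does not affect the equations below, which are homogeneous.

\subsection{Null structure and Bianchi equations}

The following identities hold in every vacuum spacetime and every null frame, see \cite{GHP} or \cite[\S4.12]{PR}:
\begin{align}
(\tho-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa&=A,\label{eq:R1}\\
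\tho\tau-N\kappa&=(\tau-\bar\tau')\rho+(\bar\tau-\tau')\sigma+B,\label{eq:R2}\\
\eth\rho-\eth'\sigma&=(\rho-\bar\rho)\tau+(\bar\rho'-\rho')\kappa-B,\label{eq:R3}\\
(N-\rho')A&=(\eth-4\tau)B+3\sigma\Psi_2,\label{eq:B1}\\
(\eth'-\tau')A&=(\tho-4\rho)B+3\kappa\Psi_2,\label{eq:B2}\\
(\tho-3\rho)\Psi_2&=(\eth'-2\tau')B+\sigma'A-2\kappa\Psi_3,\label{eq:B3}\\
(\eth-3\tau)\Psi_2&=(N-2\rho')B+\kappa'A-2\sigma\Psi_3.\label{eq:B4}
\end{align}

\subsection{Commutation formulas and the wave operator}

By the same references, on scalars of type $(b,s)$ and with $p_\pm=b\pm s$,
\begin{align}
[\tho,\eth]&=\bar\rho\eth+\sigma\eth'-\bar\tau'\tho-\kappa N-p_+(\rho'\kappa-\tau'\sigma+B)-p_-(\bar\sigma'\bar\kappa-\bar\rho\bar\tau'),\label{eq:C1}\\
[N,\eth']&=\bar\rho'\eth'+\sigma'\eth-\bar\tau N-\kappa'\tho+p_+(\rho\kappa'-\tau\sigma'+\Psi_3)+p_-(\bar\sigma\bar\kappa'-\bar\rho'\bar\tau),\label{eq:C2}\\
[\tho,N]&=(\bar\tau-\tau')\eth+(\tau-\bar\tau')\eth'-p_+(\kappa\kappa'-\tau\tau'+\Psi_2)-p_-\ov{(\kappa\kappa'-\tau\tau'+\Psi_2)},\label{eq:C3}\\
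[\eth,\eth']&=(\bar\rho'-\rho')\tho+(\rho-\bar\rho)N+p_+(\rho\rho'-\sigma\sigma'+\Psi_2)-p_-\ov{(\rho\rho'-\sigma\sigma'+\Psi_2)}.\label{eq:C4}
\end{align}
The formula for $[N,\eth]$ is the complex conjugate of \eqref{eq:C2}, with $p_+$ and $p_-$ exchanged. Expanding $\square_2$ in the null frame gives, on type $(0,2)$,
\begin{equation}\label{eq:box}
2\square_2=-\tho N-N\tho+\eth\eth'+\eth'\eth+(\rho+\bar\rho)N+(\rho'+\bar\rho')\tho-(\bar\tau+\tau')\eth-(\tau+\bar\tau')\eth'.
\end{equation}

\section{Perturbations of Kerr}\label{sec:pert}

\subsection{The Kerr metric}\label{sec:Kerr}

In ingoing Kerr coordinates $(v,r,\theta,\varphi)$ let $\T=\pr_v$, $\Z=\pr_\varphi$ and
\begin{equation}\label{eq:KY}
Y=a\sin\theta\,\T+\frac{\Z}{\sin\theta},\qquad K=(r^2+a^2)\T+a\Z=|q|^2\,\T+a\sin\theta\,Y .
\end{equation}
The ingoing principal frame is
\[
e_3=-\pr_r,\qquad e_4=\frac{2K+\Delta\pr_r}{|q|^2},\qquad e_1=\frac{\pr_\theta}{|q|},\qquad e_2=\frac{Y}{|q|}.
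\]
The outgoing frame is obtained by multiplying $e_3$, and dividing $e_4$, by $\Delta/|q|^2$. In both frames $\T$ is given by \eqref{eq:vectors}.

These frames differ from the Kinnersley tetrad by a boost and a rotation, and their coefficients are classical (see \cite{Teuk}, or \cite[Chapter 3]{GKS22}). Let $j=J(e)=a\sin\theta$, regarded as a scalar of type $(0,1)$. Then $\kappa,\kappa',\sigma,\sigma',A,B,\Psi_3$ vanish, and
\begin{equation}\label{eq:Kerrvalues}
\begin{gathered}
\rho=-\frac{\lambda_4}{\bar q},\qquad \rho'=\frac{\lambda_3}{\bar q},\qquad \tau=-\frac{ij}{|q|\bar q},\qquad \tau'=-\frac{i\bar j}{|q|\bar q},\qquad \Psi_2=-\frac{2m}{\bar q^{\,3}},\\
\omega=-\tfrac12\pr_r\lambda_4,\qquad \un\omega=\tfrac12\pr_r\lambda_3,\qquad \zeta=\eta\ \text{ (ingoing)},\qquad \zeta=-\un\eta\ \text{ (outgoing)},\\
\cA(e_3)=\frac{\lambda_3y}{|q|^2},\qquad \cA(e_4)=\frac{\lambda_4y}{|q|^2},\qquad \cA(e_1)=0,\qquad \cA(e_2)=\frac{(r^2+a^2)\cot\theta}{|q|^3}.
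\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{eq:Kerrder}
\begin{gathered}
e_3(r)=-\lambda_3,\qquad e_4(r)=\lambda_4,\qquad e(r)=e_3(y)=e_4(y)=0,\qquad e(y)=-\frac{j}{|q|},\\
\nabla_3j=\frac{i\lambda_3yj}{|q|^2},\qquad \nabla_4j=\frac{i\lambda_4yj}{|q|^2},\qquad \eth j=-\frac{yj^2}{|q|^3},\qquad \eth'j=\frac{y(2|q|^2+j\bar j)}{|q|^3}.
\end{gathered}
\end{equation}

\subsection{Commutation formulas for perturbations of Kerr}

\begin{definition}
A \emph{Kerr coefficient} of degree $n$ is a polynomial in $m,y,j,\bar j,r^{\pm1},|q|^{\pm1}$ which is homogeneous of degree $n$, when $m,y,j,\bar j,r,|q|$ all have degree one. It carries the type required by the formula in which it occurs. We write $\cK^n$ for any such function.
\end{definition}

Since $a^2=y^2+j\bar j$ and $q^{-1}=\bar q/|q|^2$, we have $\Delta\in\cK^2$, $\lambda_3,\lambda_4\in\cK^0$ and $q^{-1}\in\cK^{-1}$. Moreover
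\begin{equation}\label{eq:horiz}
a\sin\theta\,\nabc_1=\tfrac12(\bar j\eth+j\eth'),\qquad a\sin\theta\,\nabc_2=\tfrac1{2i}(\bar j\eth-j\eth').
\end{equation}
In a perturbation of Kerr, Definition~\ref{def:pert} gives
\begin{equation}\label{eq:classes}
\begin{gathered}
\rho,\rho',\tau,\tau'=\cK^{-1}+\Gg,\qquad \Psi_2=\cK^{-2}+r^{-1}\Gg,\\
r\kappa,\ \sigma,\ rB\in\Gg,\qquad \kappa',\ \sigma',\ r\Psi_3\in\Gb .
\end{gathered}
\end{equation}
We call $\tho,\eth,\eth'$ the \emph{good derivatives} and denote any of them by $G$. Both $N$ and $rG$ are of the form $\dk+O(1)$.

\begin{lemma}\label{le:rules}
Let $h\in\cK^n$. In a perturbation of Kerr we have $h=O(r^n)$ and
\begin{align}
[G,h]&=\cK^{n-1}+r^n\Gg,\label{eq:rule1}\\
[N,h]&=\cK^{n-1}+r^n\Gb,\label{eq:rule2}\\
[N,G]&=\sum_{G'}(\cK^{-1}+\Gb)G'+(\cK^{-1}+\Gg)N+\cK^{-2}+r^{-1}\Gb,\label{eq:rule3}\\
\square_2&=-\tho N+\eth\eth'+\sum_{G'}(\cK^{-1}+\Gg)G'+(\cK^{-1}+\Gg)N+\cK^{-2}+r^{-1}\Gg .\label{eq:rule4}
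\end{align}
The Kerr coefficients on the right are the ones that occur in exact Kerr. If $G$ is $\eth$ or $\eth'$, only $G'=G$ has a nonzero Kerr coefficient in \eqref{eq:rule3}.
\end{lemma}

\begin{proof}
Apply the chain rule to $h$. Its partial derivatives with respect to $r,y,j,\bar j$ are in $\cK^{n-1}$. By \eqref{eq:Kerrder}, the frame derivatives of these four quantities are $\cK^0+r\Gb$ along $e_3$, and $\cK^0+r\Gg$ in the other directions. The boost terms in \eqref{eq:GHPops} are $\cK^{-1}+\Gb$ for $N$ and $\cK^{-1}+\Gg$ for $G$. This proves \eqref{eq:rule1} and \eqref{eq:rule2}, and $h=O(r^n)$ follows by induction on the number of derivatives.

For \eqref{eq:rule3}, insert \eqref{eq:classes} in \eqref{eq:C2}, its conjugate and \eqref{eq:C3}. For \eqref{eq:rule4}, use \eqref{eq:C3} and \eqref{eq:C4} in \eqref{eq:box}, and note that $\Gg\cdot\Gb\subset r^{-1}\Gg$.
\end{proof}

\section{The Teukolsky equation}\label{sec:Teuk}

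Define
\begin{equation}\label{eq:T}
\cT=(\tho-4\rho-\bar\rho)(N-\rho')-(\eth-4\tau-\bar\tau')(\eth'-\tau')-3\Psi_2 .
\end{equation}
In view of \eqref{eq:classes}, Proposition~\ref{prop:Teuk-intro} follows at once from the next identity.

\begin{proposition}\label{prop:Teuk}
In any vacuum spacetime,
\begin{equation}\label{eq:exactT}
\cT A=4(\eth'-\bar\tau)(\sigma B)-4(N-\bar\rho')(\kappa B)-10B^2+3(\sigma\sigma'-\kappa\kappa')A .
\end{equation}
\end{proposition}

\begin{proof}
Substitute \eqref{eq:B1} and \eqref{eq:B2} into \eqref{eq:T}. The operator acting on $B$ is
\begin{align*}
&(\tho-4\rho-\bar\rho)(\eth-4\tau)-(\eth-4\tau-\bar\tau')(\tho-4\rho)\\
&\qquad=[\tho,\eth]-\bar\rho\eth+\bar\tau'\tho-4\big((\tho\tau)-(\eth\rho)-\bar\rho\tau+\bar\tau'\rho\big)\\
&\qquad=\sigma\eth'-\kappa N+4(\eth'\sigma)-4(N\kappa)+(6\tau'-4\bar\tau)\sigma-(6\rho'-4\bar\rho')\kappa-10B .
\end{align*}
In the last step we used \eqref{eq:C1} with $(p_+,p_-)=(2,0)$, and the difference of \eqref{eq:R2} and \eqref{eq:R3}. By \eqref{eq:R1}, \eqref{eq:B3} and \eqref{eq:B4}, the remaining terms are
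\begin{align*}
&3(\tho-4\rho-\bar\rho)(\sigma\Psi_2)-3(\eth-4\tau-\bar\tau')(\kappa\Psi_2)-3\Psi_2A\\
&\qquad=3\sigma(\tho-3\rho)\Psi_2-3\kappa(\eth-3\tau)\Psi_2\\
&\qquad=3\sigma(\eth'-2\tau')B-3\kappa(N-2\rho')B+3(\sigma\sigma'-\kappa\kappa')A .
\end{align*}
The sum of the two contributions is \eqref{eq:exactT}.
\end{proof}

\section{The Regge--Wheeler-type equation}\label{sec:RW}

Let $f=q\bar q^{\,3}$ and $\cR=\square_2-4iy|q|^{-2}\nabla_\T-V$. The proof is a study of the single operator
\begin{equation}\label{eq:I}
\cI=\cR\,f\,Q+\bar q^{\,2}\,Q\,|q|^2\,\cT-aL_\qf ,
\end{equation}
acting on scalars of type $(2,2)$. Here and below, products of operators are compositions, and functions act by multiplication.

\subsection{The identity in Kerr}

\begin{proposition}\label{prop:Kerr}
There is an operator $L_\qf$ as in Theorem~\ref{thm:main} such that $\cI=0$ in Kerr. Moreover, $aL_\qf$ is a sum of terms $\cK^2GN$, $\cK^1N$, $\cK^1G$ and $\cK^0$.
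\end{proposition}

We work in the ingoing frame until the end of the proof. Subscripts $r,\theta,y$ denote partial derivatives. Define
\begin{align*}
\cS&=\pr_\theta^2+\cot\theta\,\pr_\theta+(Y+2i\cot\theta)^2-8iy\T,\\
\cW_s&=\Delta\pr_r^2+(1-s)\Delta_r\pr_r+2K\pr_r+2(1-2s)r\T+s(s-1)-4+\cS .
\end{align*}
Since $\cS$ commutes with $\pr_r$, and $\Delta_{rr}=2$, $K_r=2r\T$, we have
\begin{equation}\label{eq:ladder}
\pr_r\cW_s=\cW_{s-1}\pr_r+2(1-2s)\T .
\end{equation}

\begin{lemma}\label{le:coord}
Let $c=-4r/|q|^2$, $d=(6r^2+12y^2)/|q|^4$ and $\cC=\pr_r^2+c\,\pr_r+d$. In Kerr,
\begin{align}
f\,|q|^2\,\cT&=-\cW_2\,f,\label{eq:i}\\
|q|^2\square_2-4iy\nabla_\T&=\cW_0+4-4y^2(|q|^2+6mr)/|q|^4,\label{eq:ii}\\
f\,Q&=\cC\,f .\label{eq:iii}
\end{align}
\end{lemma}

\begin{proof}
\emph{The Teukolsky operator.} Let $\cE=\pr_\theta+iY$ and $\nu=\pr_\theta\log\bar q=ia\sin\theta/\bar q$. Then $|q|\tau=|q|\tau'=-\nu$ and $|q|\cA(e_2)=\cot\theta-\frac12(\nu+\bar\nu)$. By \eqref{eq:GHPops} and \eqref{eq:Kerrvalues}, the four factors of $\cT$, on the types on which they act, are
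\begin{align*}
N-\rho'&=-(\pr_r+1/q),& |q|^2(\tho-4\rho-\bar\rho)&=2K+\Delta\pr_r-\Delta_r+\Delta/q+6\Delta/\bar q,\\
|q|(\eth'-\tau')&=\ov\cE+2\cot\theta+\bar\nu,& |q|^2(\eth-4\tau-\bar\tau')|q|^{-1}&=\cE-\cot\theta+6\nu+\bar\nu .
\end{align*}
Conjugation by $f$ replaces $\pr_r$ by $\pr_r-1/q-3/\bar q$, and $\pr_\theta$ by $\pr_\theta-\bar\nu-3\nu$. Hence
\begin{align*}
-f|q|^2\cT f^{-1}={}&\Big(2K+\Delta\pr_r-\Delta_r+\frac{3\Delta}{\bar q}\Big)\Big(\pr_r-\frac3{\bar q}\Big)\\
&+(\cE-\cot\theta+3\nu)(\ov\cE+2\cot\theta-3\nu)-\frac{6mq}{\bar q^{\,2}} .
\end{align*}
Using $Y_\theta=2y\T-\cot\theta\,Y$ and $\nu_\theta=iy/\bar q-\nu^2$, the two products are equal to
\[
(2K+\Delta\pr_r-\Delta_r)\pr_r-\frac{6K-3\Delta_r}{\bar q}-\frac{6\Delta}{\bar q^{\,2}}
\]
and
\[
\cS+6iy\T-2+\frac{6a\sin\theta\,Y+6iy}{\bar q}+\frac{6a^2\sin^2\theta}{\bar q^{\,2}} .
\]
By \eqref{eq:KY}, the terms $-6K/\bar q$, $6a\sin\theta\,Y/\bar q$ and $6iy\T$ add up to $-6r\T$. The functions with $\bar q$ in the denominator add up to
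\[
\frac{6(q-m)}{\bar q}-\frac{6(|q|^2-2mr)}{\bar q^{\,2}}-\frac{6mq}{\bar q^{\,2}}=0 .
\]
This proves \eqref{eq:i}.

\emph{The wave operator.} On type $(0,2)$ we have $\square_2=(\Db^\mu+2i\cA^\mu)(\Db_\mu+2i\cA_\mu)$ and $\nabla_\T=\T+2i\cA(\T)$. The form of the frame, together with $\sqrt{|\det\g|}=|q|^2\sin\theta$, gives
\[
|q|^2\square_\g=\pr_r\Delta\pr_r+2K\pr_r+2r\T+\pr_\theta^2+\cot\theta\,\pr_\theta+Y^2 .
\]
From \eqref{eq:Kerrvalues} we find
\[
|q|^2\cA^\mu\pr_\mu=\frac{\cos\theta}{\sin^2\theta}\,\Z,\qquad |q|^2\cA^\mu\cA_\mu=\cot^2\theta+\frac{y^2(|q|^2+2mr)}{|q|^4},\qquad \cA(\T)=-\frac{2mry}{|q|^4}.
\]
In particular $\cA$ is divergence free. Since
\[
(Y+2i\cot\theta)^2=Y^2+4iy\T+4i\frac{\cos\theta}{\sin^2\theta}\Z-4\cot^2\theta,
\]
we obtain \eqref{eq:ii}.

\emph{The transformation.} On spin weight $2$ we have $N=-\pr_r+1/\bar q-1/q$. Therefore
\begin{equation}\label{eq:conj}
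\pr_r\,f=-f\,(N-4\rho').
\end{equation}
Since $e_3(\rho')=\rho'^2$, it follows that $f^{-1}\cC f=N^2-(8\rho'+c)N+12\rho'^2+4c\rho'+d$. Now insert
\[
2\rho'=-\trchb+i\,\atrchb,\qquad c=2\trchb,\qquad d=\tfrac32(\trchb)^2+3(\atrchb)^2 .
\]
The coefficients become those of \eqref{eq:CD}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Kerr}]
By \eqref{eq:ladder} and the definition of $\cW_s$,
\begin{equation}\label{eq:three}
\begin{aligned}
\cW_0\pr_r^2-\pr_r^2\cW_2&=8\T\pr_r,\\
\cW_0\pr_r-\pr_r\cW_2&=\Delta_r\pr_r^2+4r\T\pr_r+6\T,\\
\cW_0-\cW_2&=2\Delta_r\pr_r+8r\T-2 .
\end{aligned}
\end{equation}
For a function $h(r,y)$, using \eqref{eq:KY},
\[
[\cW_0,h]=2\Delta h_r\pr_r+2|q|^2h_r\T+2X_h+\cO h,
\]
where
\[
X_h=a\sin\theta\,|q|\,(h_re_2-h_ye_1),\qquad \cO h=(\Delta h_r)_r+\big((a^2-y^2)h_y\big)_y .
\]
Set $U=c\Delta_r+2\Delta c_r$. Multiply the three lines of \eqref{eq:three} by $1,c,d$, add them, and add $[\cW_0,c]\pr_r+[\cW_0,d]$. The result is
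\begin{equation}\label{eq:key}
\begin{split}
(\cW_0-U)\cC-\cC\cW_2={}&(8+4rc+2|q|^2c_r)\T\pr_r+(6c+8rd+2|q|^2d_r)\T\\
&+(2X_c+p_1)\pr_r+2X_d+p_0,
\end{split}
\end{equation}
where $p_1=2(\Delta d)_r+\cO c-Uc\in\cK^{-1}$ and $p_0=\cO d-(2+U)d\in\cK^{-2}$.

The first line on the right of \eqref{eq:key} vanishes, because $(|q|^2c)_r=-4$ and $(|q|^4d)_r=-3|q|^2c$. Call the second line $R$. We claim that $R=0$ when $a=0$. In that case $X_c=X_d=0$, $c=-4/r$, $d=6/r^2$ and $U=-8m/r$, so that
\[
p_1=\frac{24m}{r^2}+\frac{8m}{r^2}-\frac{32m}{r^2}=0,\qquad p_0=\Big(\frac{12}{r^2}-\frac{48m}{r^3}\Big)-\Big(2-\frac{8m}{r}\Big)\frac6{r^2}=0 .
\]

For general $a$ we have $c_r=4\Re(q^2)/|q|^4$ and $c_y=4\Im(q^2)/|q|^4$. Thus
\[
X_c=\frac{4a\sin\theta}{|q|}\,\tilde e_2,\qquad U=-\frac{8r(r-m)}{|q|^2}+\frac{8\Delta(r^2-y^2)}{|q|^4}.
\]
Since $-\trch\,\trchb=4r^2\Delta/|q|^6$, expanding \eqref{eq:V} shows that
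\[
|q|^2V=4+U-4y^2(|q|^2+6mr)/|q|^4 .
\]
By \eqref{eq:ii}, this means that $|q|^2\cR=\cW_0-U$. Compose \eqref{eq:key} on the right with $f$, and use \eqref{eq:i} and \eqref{eq:iii}. We obtain $\cI=0$ with
\[
aL_\qf:=|q|^{-2}R\,f .
\]

It remains to read off the form of this operator. Use \eqref{eq:conj} to replace $\pr_r$ by $N$. Then replace $X_c$ and $X_d$ by the conformal derivatives along them. The corrections are Kerr coefficients, because $a\sin\theta\,\cA(e_2)=y(r^2+a^2)/|q|^3$. The only second order term is $-2\bar q^{\,2}\,\nabc_{X_c}N$, which gives the stated $c_1$.

By \eqref{eq:horiz} and homogeneity, the coefficients of $GN$, $N$, $G$, $1$ are Kerr coefficients of degrees $2,1,1,0$. They all vanish when $y=j=0$. By the mean value theorem, a Kerr coefficient of degree $n$ with this property is $a$ times a smooth function of $(r,\theta)$ bounded by a multiple of $r^{n-1}$. This is the fall-off of $c_1,\dots,c_4$.

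Finally, the first two terms of \eqref{eq:I} are boost covariant. The identity therefore holds in the outgoing frame, on $\Delta>0$, once $c_1,c_2$ are multiplied by $\lambda_3$ and $c_3,c_4$ by $\lambda_3^2$.
\end{proof}

\subsection{The nonlinear terms}

We return to a perturbation of Kerr, in either normalization. A \emph{word} is a composition of the following \emph{letters}:
\begin{itemize}
\item a derivative $N$ or $G$, of degree $-1$;
\item a Kerr coefficient in $\cK^n$, of degree $n$;
\item an \emph{error letter}, which is an element of $\Gg$ or of $\Gb$ and is labeled accordingly, of degree $-1$.
\end{itemize}
The \emph{degree} of a word is the sum of the degrees of its letters. Its \emph{length} is the number of derivatives and error letters. Its \emph{rank} is the number of letters $N$ and $\Gb$. The rank counts lost powers of $r$: a good derivative is $r^{-1}\dk^{\le1}$ while $N$ is only $\dk^{\le1}$, and $\Gb$ is only $r\Gg$.

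\begin{definition}
A word is \emph{admissible} if it has degree $0$ and length at most $4$, and if either its rank is at most $2$, or its rank is $3$ and its rightmost letter is $N$.
\end{definition}

\begin{lemma}\label{le:normal}
The operator $\cI$ is a finite sum of admissible words of the following two kinds:
\begin{itemize}
\item[(i)] $N^kWN^l$, where $W$ contains exactly one error letter and no $N$;
\item[(ii)] words with at least two error letters.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: $\cI$ is a sum of admissible words.} By \eqref{eq:classes} we have $C=\cK^{-1}+\Gg$ and $D,V=\cK^{-2}+r^{-1}\Gg$. Together with \eqref{eq:horiz}, \eqref{eq:rule4} and \eqref{eq:T}, this shows that $\cR$, $Q$ and $\cT$ are sums of words of degree $-2$ and length at most $2$. Their ranks are as follows.
\begin{itemize}
\item The words of $\cR$ have rank at most $1$.
\item The words of $Q$ have rank at most $1$, except for $NN$.
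\item The words of $\cT$ have rank $0$, or have rank $1$ and end with $N$.
\end{itemize}
Hence the words of $\cR fQ$ and $\bar q^{\,2}Q|q|^2\cT$ are admissible. So are those of $aL_\qf$, by Proposition~\ref{prop:Kerr}. In each word, the good derivatives, read from left to right, form one of the strings
\begin{equation}\label{eq:strings}
w=1,\quad \tho,\quad \eth,\quad \eth',\quad \eth\eth' .
\end{equation}

\emph{Step 2: reordering.} Exchange two adjacent letters by one of the rules \eqref{eq:rule1}--\eqref{eq:rule3}. This produces additional words with fewer derivatives. By inspection of the rules, these words have the same degree, and no larger length or rank. Admissibility is therefore preserved, provided that we never move a rightmost $N$.

In a word with no error letter, move the Kerr coefficients to the left and the letters $N$ to the right. In a word with exactly one error letter, move each $N$ away from that letter, to the nearer end of the word on its own side. Leave all other words as they are. A rightmost $N$ is never moved, and the process terminates by induction on the number of derivatives.

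In the words without error letters, the string of good derivatives stays in the list \eqref{eq:strings}, by the last assertion of Lemma~\ref{le:rules}. We arrive at
\[
\cI=\sum_{w,\,l}h_{w,l}\,wN^l+\big(\text{admissible words of kinds (i) and (ii)}\big).
\]
The Kerr coefficients $h_{w,l}$ are computed from the Kerr parts of the rules alone. As functions of $(r,\theta)$, they are thus the same for all perturbations of $Kerr(a,m)$.

\emph{Step 3: the $h_{w,l}$ vanish.} Take $\cM$ to be Kerr itself. All error letters vanish, and $\cI=0$ by Proposition~\ref{prop:Kerr}. The principal symbols of the operators $wN^l$ are distinct monomials in the symbols of $e_3,e_4,e,\bar e$. By descending induction on the order, every $h_{w,l}$ vanishes on $\Delta>0$. Being analytic in $r$, it vanishes identically.
\end{proof}

\begin{lemma}\label{le:count}
An admissible word of kind (i) or (ii), applied to $A$, is of the form \eqref{eq:Err}.
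\end{lemma}

\begin{proof}
The Bianchi identity \eqref{eq:B1}, in which $\Psi_2=O(r^{-3})$, and the definition \eqref{eq:q} of $\qf$ give
\begin{equation}\label{eq:NA}
N^lA=r^{-l}\dk^{\le l}F\quad(l=0,1),\qquad r^4N^lA=\dk^{\le l-2}\qf+r^2\dk^{\le l-1}F\quad(l=2,3).
\end{equation}
Also $N=\nabla_3+O(r^{-1})$. Hence $N\big(r^3\dk^{\le2}(\Gg\cdot F)\big)$ is of the form \eqref{eq:Err}.

\emph{Words of kind (i).} Let $\Gamma$ be the error letter, and put $t=1$ if it is labeled $\Gb$ and $t=0$ otherwise. Thus $\Gamma\subset r^t\Gg$. Admissibility gives
\[
k+l+t\le3,\qquad k+t\le2 .
\]
The word $W$ has degree $k+l$ and contains at most $3-k-l$ derivatives, all of them good. Therefore
\begin{equation}\label{eq:kind1}
N^kWN^lA=N^k\Big(r^{1+k+l}\,\dk^{\le3-k-l}(\Gamma\cdot N^lA)\Big).
\end{equation}
If $l\le1$, then by \eqref{eq:NA} this equals $N^k\big(r^{1+k}\dk^{\le3-k}(\Gamma\cdot F)\big)$. The three possible values of $k$ give
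\begin{align*}
k=0:&\qquad r\,\dk^{\le3}(\Gb\cdot F),\\
k=1:&\qquad N\big(r^2\dk^{\le2}(\Gb\cdot F)\big)\subset N\big(r^3\dk^{\le2}(\Gg\cdot F)\big),\\
k=2,\ t=0:&\qquad NN\big(r^3\dk^{\le1}(\Gg\cdot F)\big)\subset N\big(r^3\dk^{\le2}(\Gg\cdot F)\big).
\end{align*}
If $l\ge2$, we use $1+k+l+t\le4$ and \eqref{eq:NA} to write \eqref{eq:kind1} as
\[
\dk^{\le3-l}(\Gg\cdot r^4N^lA)=\dk^{\le1}(\Gg\cdot\qf)+r^2\dk^{\le2}(\Gg\cdot F).
\]

\emph{Words of kind (ii).} Replace $N$ by $\dk^{\le1}$, $G$ by $r^{-1}\dk^{\le1}$ and $\Gb$ by $r\Gg$. Each letter then contributes the power $r^{\text{degree}+\text{rank}}$, and each error letter contributes in addition a factor $r\Gg$. Since $r\Gg=O(r^{-1})$, a product of two or more such factors is in $\Gg$, and similarly after differentiation. So a word of degree $\delta$ and rank $\varrho$, with $n$ derivatives and at least two error letters, maps $\phi$ to
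\[
r^{\delta+\varrho}\,\dk^{\le n}(\Gg\cdot\phi).
\]
For an admissible word, $\delta=0$ and $n\le2$. If $\varrho\le2$, we get $r^2\dk^{\le2}(\Gg\cdot A)$. If $\varrho=3$, remove the rightmost $N$. What remains has $\delta=1$, $\varrho=2$ and $n\le1$, and it acts on $NA$. By \eqref{eq:NA} we get $r^3\dk^{\le1}(\Gg\cdot NA)=r^2\dk^{\le2}(\Gg\cdot F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $L_\qf$ from Proposition~\ref{prop:Kerr}. By \eqref{eq:I},
\[
\cR\qf-aL_\qf[A]=\cI A-\bar q^{\,2}\,Q(\Phi),\qquad \Phi:=|q|^2\,\cT A .
\]
The term $\cI A$ is of the form \eqref{eq:Err} by Lemmas~\ref{le:normal} and \ref{le:count}. By Proposition~\ref{prop:Teuk-intro}, $\Phi=r\,\dk^{\le1}(\Gg\cdot(A,B))$. Since $N(\bar q^{\,2})$ and $\bar q^{\,2}C$ are $O(r)$, and $\bar q^{\,2}D=O(1)$,
\begin{align*}
\bar q^{\,2}Q(\Phi)&=N(\bar q^{\,2}N\Phi)+O(r)N\Phi+O(1)\Phi\\
&=\nabla_3\big(r^3\dk^{\le2}(\Gg\cdot(A,B))\big)+r^2\dk^{\le2}(\Gg\cdot(A,B)).
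\end{align*}
This is also of the form \eqref{eq:Err}, and the theorem is proved.\qed

\begin{remark}\label{rem:variant}
The identity \eqref{eq:key} holds for arbitrary functions $c,d$ of $(r,y)$. Another choice is $c=-4/r$, $d=6/r^2$. The functions $p_1,p_0$ still vanish for $a=0$, and the right hand side of \eqref{eq:key} becomes
\[
\frac{8a}{r^2}(a\T+\Z)\pr_r-\frac{24a}{r^3}(a\T+\Z)+p_1\pr_r+p_0 .
\]
This is the form of the coupling used in \cite{Ma,GKS22,Sze}. Lemmas~\ref{le:normal} and \ref{le:count} apply without change, for any $C$, $D$, $V$ that differ from the corresponding Kerr values by $\Gg$, $r^{-1}\Gg$, $r^{-1}\Gg$. So the error term is again \eqref{eq:Err}.
\end{remark}

\appendix

\section{The direction of the angular derivative}\label{app}

\begin{proposition}
Let $a\neq0$. There is no open subset of the Kerr exterior on which one can choose smooth coefficients $C,D,V,c_1,\dots,c_4$ so that every local solution of $\cT A=0$ satisfies
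\[
\square_2\qf-\frac{4ia\cos\theta}{|q|^2}\nabla_\T\qf-V\qf=c_1\nabc_2\nabc_3A+c_2\nabc_3A+c_3\cdot\nabc A+c_4A,
\]
with $\qf$ defined by \eqref{eq:q}.
\end{proposition}

\begin{proof}
Suppose that such coefficients exist. We work in the ingoing frame, away from the axis, and put $\psi=fA$. By \eqref{eq:i} and \eqref{eq:conj}, we have $\cW_2\psi=0$ and $\qf=(\pr_r^2+c\,\pr_r+d)\psi$, where $c,d$ are now smooth functions of all four coordinates.

By \eqref{eq:ii} and \eqref{eq:three}, the assumed equation, multiplied by $|q|^2$, reduces to $R'\psi=0$. Here $R'$ is an operator of order at most two, with principal part
\[
\big((8+4rc)\T+2|q|^2\operatorname{grad}c+h_2e_2+h_3e_3\big)\,\pr_r
\]
for some functions $h_2,h_3$.

By the Cauchy--Kovalevskaya theorem, every $2$-jet that satisfies $\cW_2\psi=0$ at a point is the jet of a local solution. Hence the principal symbol of $R'$ is a multiple of that of $\cW_2$. The former is a product of two linear forms, and the latter is nondegenerate in four variables. So the multiple is zero, and the vectorfield in parentheses vanishes.

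Its components along $e_1$ and $e_4$ give
\[
c_\theta=0,\qquad 4+2rc+|q|^2c_r=0 .
\]
Differentiating the second equation in $\theta$ yields $a^2\sin\theta\cos\theta\;c_r=0$, and hence $c_r=0$. The second equation then says that $c=-2/r$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCJR} D.~Bini, C.~Cherubini, R.~T.~Jantzen and R.~Ruffini, \emph{Teukolsky master equation: de Rham wave equation for the gravitational and electromagnetic fields in vacuum}, Prog. Theor. Phys. \textbf{107} (2002), arXiv:gr-qc/0203069.

\bibitem{Chand} S.~Chandrasekhar, \emph{On the equations governing the perturbations of the Schwarzschild black hole}, Proc. Roy. Soc. London A \textbf{343} (1975).

\bibitem{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{The linear stability of the Schwarzschild solution to gravitational perturbations}, Acta Math. \textbf{222} (2019).

\bibitem{DHR-Kerr} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{Boundedness and decay for the Teukolsky equation on Kerr spacetimes I: the case $|a|\ll M$}, Ann. PDE \textbf{5} (2019), arXiv:1711.07944.

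\bibitem{DHRT} M.~Dafermos, G.~Holzegel, I.~Rodnianski and M.~Taylor, \emph{The non-linear stability of the Schwarzschild family of black holes}, arXiv:2104.08222.

\bibitem{FST} A.~J.~Fang, J.~Szeftel and A.~Touati, \emph{Teukolsky on slowly-rotating Kerr--de Sitter in the vanishing $\Lambda$ limit}, arXiv:2601.04117.

\bibitem{GHP} R.~Geroch, A.~Held and R.~Penrose, \emph{A space-time calculus based on pairs of null directions}, J. Math. Phys. \textbf{14} (1973).

\bibitem{GKS20} E.~Giorgi, S.~Klainerman and J.~Szeftel, \emph{A general formalism for the stability of Kerr}, arXiv:2002.02740.

\bibitem{GKS22} E.~Giorgi, S.~Klainerman and J.~Szeftel, \emph{Wave equations estimates and the nonlinear stability of slowly rotating Kerr black holes}, Pure Appl. Math. Q. \textbf{20} (2024), 2865--3849, arXiv:2205.14808.

\bibitem{Hui} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, \emph{Ladder symmetries of black holes: implications for Love numbers and no-hair theorems}, arXiv:2105.01069.

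\bibitem{KS} S.~Klainerman and J.~Szeftel, \emph{Global nonlinear stability of Schwarzschild spacetime under polarized perturbations}, Annals of Mathematics Studies \textbf{210}, Princeton University Press, 2020.

\bibitem{Ma} S.~Ma, \emph{Uniform energy bound and Morawetz estimate for extreme components of spin fields in the exterior of a slowly rotating Kerr black hole II: linearized gravity}, Comm. Math. Phys. \textbf{377} (2020).

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and space-time, Vol.~1}, Cambridge University Press, 1984.

\bibitem{SW} J.~M.~Stewart and M.~Walker, \emph{Perturbations of space-times in general relativity}, Proc. Roy. Soc. London A \textbf{341} (1974).

\bibitem{Sze} J.~Szeftel, \emph{Teukolsky equations in perturbations of Kerr}, arXiv:2609.40315.

\bibitem{Teuk} S.~A.~Teukolsky, \emph{Perturbations of a rotating black hole. I}, Astrophys. J. \textbf{185} (1973).

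\bibitem{TP} S.~A.~Teukolsky and W.~H.~Press, \emph{Perturbations of a rotating black hole. III}, Astrophys. J. \textbf{193} (1974).

\end{thebibliography}

\end{document}
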